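\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\cp}{\capp_p}
\newcommand{\Cp}{C_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\setm}{\setminus}

\begin{document}

\title{The Kellogg and Choquet properties on\\ infinite-dimensional metric spaces}
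\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
For every $1<p<\infty$ we construct a $p$-fine topology on each
$\RCD(K,\infty)$ space, and more generally on metric spaces whose heat flow
satisfies a Bakry--\'Emery type gradient estimate. It has the Kellogg, Choquet
and quasi-Lindel\"of properties. Quasiopen sets are finely open up to capacity
zero, and quasicontinuity amounts to fine continuity quasieverywhere.
No doubling, local compactness or dimension bound is assumed.

The usual Wiener integral cannot be used here: with it the Kellogg property
fails on a compact infinite-dimensional torus. We replace it by a Wiener series
of heat-kernel-weighted capacities along Brownian paths, which gives the usual
thin sets in the classical situations. The proofs use martingales and also yield
a dimension-free Wolff type formula for the capacity. We end with applications
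to the variational capacity with respect to nonopen sets.}

\bigskip
\noindent{\small \emph{Key words and phrases}: Choquet property, fine topology,
heat flow, Kellogg property, martingale, metric space, Newtonian space,
quasi-Lindel\"of principle, quasiopen, RCD space, variational capacity,
Wolff inequality.}

\section{Introduction}

Sobolev functions are quasicontinuous, but the quasiopen sets do not form a
topology. Fine potential theory is possible because there is a genuine topology
whose open sets are the quasiopen sets, up to capacity zero. It is defined by
calling $E$ thin at $x$ if
\begin{equation}\label{eq-Wiener}
\int_0^1\biggl(\frac{\cp(E\cap B(x,r),B(x,2r))}{\cp(B(x,r),B(x,2r))}
\biggr)^{1/(p-1)}\frac{dr}{r}<\infty,
\end{equation}
where $\cp$ is the variational capacity. The agreement between finely open and
quasiopen sets is expressed by the Kellogg and Choquet properties, see
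Fuglede~\cite{Fug}.

On $\R^n$ these properties were obtained in the whole range $1<p<\infty$ by
Hedberg--Wolff~\cite{HW}. On metric spaces, Bj\"orn--Bj\"orn~\cite{BBvar}
studied $\cp(A,E)$ for nonopen $E$ with a view to fine potential theory.
Bj\"orn--Bj\"orn--Latvala~\cite{BBL1}, \cite{BBL2} then proved the Kellogg,
Choquet and quasi-Lindel\"of properties on complete spaces with a doubling measure
and a $p$-Poincar\'e inequality. For $p=1$ see Lahti~\cite{Lahti}.

One half of the theory is by now free from such assumptions.
Eriksson-Bique--Poggi-Corradini~\cite{EBPC} showed that on every complete
separable space Newtonian functions are quasicontinuous and the Sobolev capacity
$\Cp$ is a Choquet capacity. Nonlinear capacities have also long been used in
infinite dimensions, see Feyel--de La Pradelle~\cite{FLP} and
Kazumi--Shigekawa~\cite{KS}. For $p=2$, Dirichlet forms come with a fine topology
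defined by a Markov process, see Fukushima--Oshima--Takeda~\cite{FOT}. For
$p\ne2$, as far as we know, the Kellogg and Choquet properties have not been
obtained in infinite dimensions. Moreover, \eqref{eq-Wiener} is then the wrong
condition: in Example~\ref{ex-torus} a closed set of positive capacity satisfies
\eqref{eq-Wiener} at each of its points.

In this paper we replace balls by heat kernels, and their fixed centre by a
Brownian path. Let $P_t$ be the heat semigroup and set, for bounded $E$,
\begin{equation}\label{eq-cj}
c_j(E,z)=\essinf_{u}P_{4^{-j}}(u^p+2^{-jp}g_u^p)(z),\quad j=0,1,\ldots,
\end{equation}
where $u\in\Np(X)$ and $\chi_E\le u\le1$. Let $Z_j$ be the position at time
$4^{-j}$ of Brownian motion started at $x$. We call $E\subset X$ \emph{thin} at
$x$ if, for some ball $B\ni x$,
\begin{equation}\label{eq-thin}
\sum_{j=0}^\infty c_j(E\cap B,Z_j)^{1/(p-1)}<\infty\quad\text{almost surely}.
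\end{equation}
A set is \emph{finely open} if its complement is thin at each point of the set.
See Definition~\ref{def-thin} for the details. The following is our main result.

\begin{thm}\label{thm-main}
Let $1<p<\infty$ and let $X$ be an $\RCD(K,\infty)$ space whose measure has full
support, or more generally a space as in Definition~\ref{def-H}. Then the finely
open sets form a topology, finer than the metric one, with the following
properties.
\begin{enumerate}
\item[\rm(a)] {\rm(Kellogg property)} For every $E\subset X$,
\[
\Cp(\{x\in E: E\text{ is thin at }x\})=0.
\]
\item[\rm(b)] {\rm(Choquet property)} For every $E\subset X$ and $\eps>0$, the
set of points at which $E$ is thin lies in an open set $G$ with
$\Cp(E\cap G)<\eps$.
\item[\rm(c)] {\rm(Quasi-Lindel\"of property)} Every family of finely open sets
has a countable subfamily with the same union, up to a set of capacity zero.
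\item[\rm(d)] The quasiopen sets are exactly the unions of a finely open set and
a set of capacity zero.
\item[\rm(e)] The quasicontinuous functions on $X$ are exactly those which are
finite and finely continuous at quasievery point.
\end{enumerate}
\end{thm}

This applies for instance to Gaussian and other log-concave probability measures
on separable Hilbert spaces, and to limits of manifolds with a common lower Ricci
bound and unbounded dimensions. In Theorem~\ref{thm-equiv} we show that
\eqref{eq-thin} is equivalent to \eqref{eq-Wiener}, at every point, under doubling,
a Poincar\'e inequality and Gaussian heat kernel bounds.

A key step is the following counterpart of the description of capacity by Wolff
energies in \cite{HW}. Here $\mu$ is the measure on $X$, $q=p/(p-1)$, and
$P_t\nu$ is the density with respect to $\mu$ of the heat flow started from a
measure $\nu$.

\begin{thm}\label{thm-Wolff}
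Let $X$ be as in Theorem~\ref{thm-main} and let
\[
\WW(\nu)=\sum_{j=0}^\infty2^{-jq}\int_X(P_{4^{-j}}\nu)^q\,d\mu.
\]
Then for every nonempty compact $F\subset X$,
\[
\frac1C\,\Cp(F)\le\sup_\nu\WW(\nu)^{1-p}\le C\,\Cp(F),
\]
where the supremum is over all probability measures on $F$. The constant $C$
depends only on $p$ and the constant $L$ in Definition~\ref{def-H}, and thus only
on $p$ for $\RCD(0,\infty)$ spaces.
\end{thm}

The finite-dimensional proofs depend on covering theorems, dyadic cubes or
Harnack inequalities on balls. We use instead the filtration generated by
$Z_0,Z_1,\ldots$\,. That reading a symmetric Markov process backwards turns the
semigroup into martingales is an idea of Rota~\cite{Rota}. Testing a thin set
against a measure of finite Wolff energy comes from \cite{HW}, and the estimates
in Section~\ref{sect-heat} use the interpolation method of Bakry--\'Emery, see
Bakry--Gentil--Ledoux~\cite{BGL}.

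The main estimate, Proposition~\ref{prop-drift}, is proved in
Section~\ref{sect-mart}. Theorems~\ref{thm-Wolff} and~\ref{thm-main} are obtained
in Sections~\ref{sect-energy} and~\ref{sect-fine}, respectively. In
Section~\ref{sect-compare} we compare \eqref{eq-thin} with \eqref{eq-Wiener}.
Section~\ref{sect-appl} contains applications to $\cp(A,E)$ for nonopen $E$, and
Remark~\ref{rmk-open} lists what we leave open, notably the Cartan property.

\section{Notation and preliminaries}

Throughout, $1<p<\infty$, $q=p/(p-1)$, and $(X,d)$ is a complete separable metric
space with a completed Borel measure $\mu$ which is positive and finite on balls.
Balls are open. We refer to Bj\"orn--Bj\"orn~\cite{BBbook} for the basic theory of
Newtonian spaces.

A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for each nonconstant rectifiable curve $\gamma$
with endpoints $x$ and $y$. The space $\Np(X)$ consists of the everywhere defined
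$u\in L^p(X)$ having an upper gradient in $L^p(X)$. We write $g_u$ for a Borel
version of the minimal $p$-weak upper gradient, and let
\[
\|u\|^p=\int_X(|u|^p+g_u^p)\,d\mu,\qquad
\Cp(E)=\inf\{\|u\|^p:u\in\Np(X),\ \chi_E\le u\le1\}.
\]
If $f$ is Lipschitz, then $\Lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$ is an
upper gradient of $f$.

Sets with $\Cp(E)=0$ are called \emph{polar}, and \emph{q.e.}\ means outside a
polar set. Changing $u\in\Np(X)$ on a polar set affects neither $g_u$ nor
$\|u\|$. A set $U$ is \emph{quasiopen} if there are open sets $G$ of arbitrarily
small capacity for which $U\cup G$ is open. Its complement is then
\emph{quasiclosed}. Similarly, $u$ is \emph{quasicontinuous} if $u|_{X\setm G}$ is
finite and continuous for open sets $G$ of arbitrarily small capacity.

\begin{thm}\label{thm-known}
\begin{enumerate}
\item[\rm(a)] {\rm(Eriksson-Bique--Poggi-Corradini~\cite{EBPC})} Every
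$u\in\Np(X)$ is quasicontinuous. Moreover, $\Cp$ is a Choquet capacity and
$\Cp(E)=\inf\{\Cp(G):G\supset E\text{ open}\}$ for all $E\subset X$.
\item[\rm(b)] {\rm(Eriksson-Bique~\cite{EB})} For every $u\in\Np(X)$ there are
Lipschitz functions $f_k$ with bounded support such that $f_k\to u$ and
$\Lip f_k\to g_u$ in $L^p(X)$.
\end{enumerate}
\end{thm}

By (a) and Choquet's theorem (Theorem~30.13 in Kechris~\cite{Ke}), each nonpolar
Borel set contains a nonpolar compact set. It also follows that the quasiclosed
sets are stable under polar modifications and countable intersections, and that
$\{u\ge a\}$ is quasiclosed for $u\in\Np(X)$. Quasiclosed sets and Newtonian
functions become Borel after a polar modification.

\begin{deff}\label{def-H}
We say that $X$ has a \emph{heat flow with gradient constant} $L\ge1$ if there is
a strongly local symmetric Dirichlet form $\int_X\Gamma(f,f)\,d\mu$ on $L^2(X)$,
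with domain $\mathbf V$ and carr\'e du champ $\Gamma$, as follows. Its semigroup
is given by probability kernels $P_t(x,\cdot\,)$ which are Borel in $(t,x)$ and
satisfy $P_sP_t=P_{s+t}$, and with $\Gamma(f)=\Gamma(f,f)$,
\begin{enumerate}
\item[(H1)] Lipschitz functions with bounded support belong to $\mathbf V$, and
$\Gamma(f)^{1/2}\le\Lip f$ a.e.\ for all bounded Lipschitz $f\in\mathbf V$;
\item[(H2)] $P_tf$ is Lipschitz for bounded Borel $f$ and $t>0$, and $P_tf\to f$
pointwise as $t\to0$ for bounded continuous $f$;
\item[(H3)] $\Lip P_tf\le LP_t(\Gamma(f)^{1/2})$ a.e.\ for all bounded Lipschitz
$f\in\mathbf V$ and $0<t\le1$.
\end{enumerate}
\end{deff}

On an $\RCD(K,\infty)$ space the Cheeger energy gives such a form. For this, (H1)
and (H2), see Ambrosio--Gigli--Savar\'e~\cite{AGS}, Sections~4 and~6, and
Ambrosio--Gigli--Mondino--Rajala~\cite{AGMR}, Section~7. Estimate (H3) holds with
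$L=\max\{1,e^{-K}\}$, by Savar\'e~\cite{Sav}, Section~4. The support of a
log-concave probability measure on a separable Hilbert space is $\RCD(0,\infty)$,
by Ambrosio--Savar\'e--Zambotti~\cite{ASZ}. The Heisenberg group satisfies
Definition~\ref{def-H}, by Li~\cite{Li}, although it is not an RCD space.

\medskip
\emph{From now on we assume that $X$ has a heat flow with gradient constant $L$.}
\medskip

Except in Section~\ref{sect-compare}, $C$ denotes constants depending only on $p$
and $L$. If $\mu(A)=0$, then the continuous function $P_t\chi_A$ vanishes a.e., and
hence everywhere. Thus $P_t(x,\cdot\,)\ll\mu$ for all $x$ and $t>0$. We let $P_0$
be the identity, write $P_tf^a$ for $P_t(f^a)$, and denote by $\BB$ the class of
nonnegative bounded Borel functions in $L^1(X)$. Finally,
\[
r_j=2^{-j},\quad t_j=4^{-j},\quad T_j=P_{t_j},\quad
s=\min\{p,q,\tfrac32\}\quad\text{and}\quad\theta=1-\tfrac s2\in(0,1).
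\]

\section{Gradient and covariance estimates}\label{sect-heat}

Let $f=(f_1,\ldots,f_n)$ have components in $L^1(X)\cap L^\infty(X)$, and let
$\Phi$ be smooth with $\Phi(0)=0$. We shall use the standard identity
\begin{equation}\label{eq-interp}
P_t\Phi(f)-\Phi(P_tf)=\int_0^tP_{t-\tau}\biggl(\sum_{k,l}
\partial_k\partial_l\Phi(P_\tau f)\,\Gamma(P_\tau f_k,P_\tau f_l)\biggr)\,d\tau
\quad\text{in }L^1(X).
\end{equation}
It follows by differentiating $\int_X\Phi(P_\tau f)P_{t-\tau}\varphi\,d\mu$ in
$\tau$, for $\varphi\in\BB$, and using the chain and Leibniz rules for $\Gamma$.

\begin{lem}\label{lem-grad}
If $f\in\BB$, $0<t\le1$ and $\kappa\in\{p,q\}$, then
\[
\Lip P_tf\le Ct^{-1/2}(P_tf)^\theta(P_tf^\kappa)^{(1-\theta)/\kappa}
\quad\text{a.e.}
\]
\end{lem}

\begin{proof}
Let $\eps>0$ and $F_\tau=P_\tau f+\eps$. For $0<\tau<t$ we apply (H3) to
$P_\tau f$, and then the Cauchy--Schwarz and Jensen inequalities, to get
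\[
(\Lip P_tf)^2\le L^2P_{t-\tau}(F_\tau^{s-2}\Gamma(P_\tau f))\,
P_{t-\tau}F_\tau^{2-s}
\le L^2P_{t-\tau}(F_\tau^{s-2}\Gamma(P_\tau f))\,F_t^{2-s}.
\]
Integrating in $\tau$ and using \eqref{eq-interp}, with
$\Phi(a)=(a+\eps)^s-\eps^s$ for $a\ge0$, gives
\[
s(s-1)t(\Lip P_tf)^2\le L^2F_t^{2-s}P_t(f+\eps)^s\quad\text{a.e.}
\]
Now let $\eps\to0$ and use that $P_tf^s\le(P_tf^\kappa)^{s/\kappa}$.
\end{proof}

In the next lemma it is important that the exceptional set does not depend
on~$h$.

\begin{lem}\label{lem-cov}
Let $u\in\Np(X)$, $0\le u\le1$, $\sigma\ge0$, $\delta>0$ and $\sigma+\delta\le1$.
Then for a.e.\ $z$ the following holds for all Borel $h\ge0$ with
$P_\delta h(z)<\infty$:
\begin{multline}\label{eq-cov}
|P_\delta(hP_\sigma u)-P_\delta h\cdot P_{\sigma+\delta}u|(z)\\
\le C\int_0^\delta P_{\delta-\tau}\bigl(P_{\sigma+\tau}g_u\cdot(P_\tau h)^\theta
(P_\tau h^q)^{(1-\theta)/q}\bigr)(z)\,\frac{d\tau}{\sqrt\tau}.
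\end{multline}
\end{lem}

\begin{proof}
Let first $f$ be Lipschitz with bounded support and $h\in\BB$. By
\eqref{eq-interp} with $\Phi(a,b)=ab$,
\[
P_\delta(hP_\sigma f)-P_\delta h\cdot P_{\sigma+\delta}f
=2\int_0^\delta P_{\delta-\tau}\Gamma(P_{\sigma+\tau}f,P_\tau h)\,d\tau.
\]
By (H1) and (H3), $|\Gamma(P_{\sigma+\tau}f,P_\tau h)|\le
LP_{\sigma+\tau}(\Lip f)\Lip P_\tau h$ a.e. Lemma~\ref{lem-grad} therefore yields
\eqref{eq-cov} a.e., with $f$ and $\Lip f$ in place of $u$ and $g_u$. Both sides
are continuous in $z$, by (H2) and dominated convergence, so this holds for
all~$z$.

Next choose $f_k$ as in Theorem~\ref{thm-known}\,(b), converging so fast that the
functions $\rho_k=|f_k-u|+|\Lip f_k-g_u|$ satisfy
$\sum_k\|\rho_k\|_{L^p(X)}<\infty$. Then $P_{\sigma+\delta}\rho_k(z)\to0$ for
a.e.\ $z$. Fix such a $z$. Replacing $(f_k,\Lip f_k)$ by $(u,g_u)$ changes either
side of \eqref{eq-cov} by at most $CP_{\sigma+\delta}\rho_k(z)\sup h$. Hence
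\eqref{eq-cov} holds at $z$ for all $h\in\BB$, and by monotone convergence for all
$h$ as in the statement.
\end{proof}

\begin{cor}\label{cor-PI}
Let $u\in\Np(X)$, $0\le u\le1$ and $v=(2u-1)_+$. Then
\[
T_j(v^p+r_j^pg_v^p)\le Cr_j^pT_jg_u^p\quad\text{a.e.\ in }
\{T_ju\le\tfrac14\}.
\]
\end{cor}

\begin{proof}
We may assume that $u$ is Borel. Let $h=\chi_{\{u>1/2\}}$, so that $hv^p=v^p$.
In the given set, $T_jh\le\frac12$. Lemma~\ref{lem-cov}, applied to $v^p$ with
$\sigma=0$ and $\delta=t_j$, shows that a.e.\ there,
\[
\tfrac12T_jv^p\le(1-T_jh)T_jv^p\le Cr_jT_j(v^{p-1}g_v)
\le Cr_j(T_jv^p)^{1/q}(T_jg_v^p)^{1/p}.
\]
As $g_v\le2g_u$, the claim follows.
\end{proof}

\section{Martingales along Brownian paths}\label{sect-mart}

Let $\Omega=X^{\{0,1,\ldots\}}$, with coordinates $Z_j$, and let $\FF_j$ be the
$\sigma$-algebra generated by $Z_0,\ldots,Z_j$. For $x\in X$, Kolmogorov's theorem
gives a probability measure $\PP_x$ on $\Omega$ under which, for each $n$, the
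sequence $Z_n,Z_{n-1},\ldots,Z_0$ is a Markov chain with initial law
$T_n(x,\cdot\,)$ and kernel $P_{3t_j}$ from $Z_j$ to $Z_{j-1}$. This is the law of
Brownian motion from $x$, observed at the times $t_j$. The law of each $Z_j$ is
absolutely continuous, so a.e.\ statements on $X$ hold $\PP_x$-a.s.\ at $Z_j$, for
every $x$.

For a measure $\nu$ on $X$ let $\PP_\nu=\int\PP_x\,d\nu(x)$, and put
$\PP=\PP_\mu$. By symmetry, under the $\sigma$-finite measure $\PP$ the sequence
$Z_0,Z_1,\ldots$ is a Markov chain with initial measure $\mu$ and kernel
$P_{3t_j}$ from $Z_{j-1}$ to $Z_j$. Let $\EE_j$ be the conditional expectation
given $\FF_j$ for this chain. Then
\begin{equation}\label{eq-mart}
\EE_j(T_if(Z_i))=T_jf(Z_j)\quad\text{for }i\ge j\text{ and }f\ge0.
\end{equation}

\begin{deff}
A finite measure $\QQ$ on $\Omega$ has \emph{finite energy} if on each $\FF_j$ it
has a density $M_j$ with respect to $\PP$, and
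\[
\WW(\QQ):=\sum_{j=0}^\infty\int_\Omega(r_jM_j)^q\,d\PP<\infty.
\]
We then write $e_j=\sum_{i\ge j}\EE_j\bigl((r_iM_i)^q\bigr)$.
\end{deff}

The densities $M_j$ form a nonnegative $\PP$-martingale. For $\QQ=\PP_\nu$ they
are $M_j=T_j\nu(Z_j)$, and thus $\WW(\PP_\nu)=\WW(\nu)$.

\begin{prop}\label{prop-drift}
Let $\QQ$ have finite energy, $u\in\Np(X)$ and $0\le u\le1$. Put
$u_j=T_ju(Z_j)$ and $D_i=\EE_{i-1}(u_iM_i)-u_{i-1}M_{i-1}$. Then for all $j\ge0$,
\[
\sum_{i>j}\EE_j|D_i|\le C(T_jg_u^p(Z_j))^{1/p}e_j^{1/q}\quad\PP\text{-a.e.}
\]
\end{prop}

Each separate term is easily bounded by the right-hand side. To sum them we need
the following lemma, which is where $\theta>0$ is used. It is related to the
dyadic and martingale Wolff inequalities in
Cascante--Ortega--Verbitsky~\cite{COV} and Tanaka--Terasawa~\cite{TT}.

\begin{lem}\label{lem-mart}
Let $(\xi_i)_{i\ge k}$ and $(N_i)_{i\ge k}$ be nonnegative martingales on the same
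filtered probability space. Let $a_i=2^{-i}N_i$ and let $b_i\ge a_i$ be random
variables. Then
\[
\sum_i\EE(\xi_ia_i^\theta b_i^{1-\theta})\le
C\Bigl(\sup_i\EE\xi_i^p\Bigr)^{1/p}\Bigl(\sum_i\EE b_i^q\Bigr)^{1/q}.
\]
\end{lem}

\begin{proof}
By homogeneity we can assume that both factors on the right equal $1$. Let
$1/\kappa=1/p+\theta/q$, $\beta=\min\{1,\theta\kappa\}$ and
$\Lambda_i=\max_{l\le i}\xi_l^{p/q}$. Since $1/\kappa+(1-\theta)/q=1$, Young's
inequality gives
\[
\xi_ia_i^\theta b_i^{1-\theta}\le b_i^q+(\xi_ia_i^\theta)^\kappa
\le b_i^q+\Lambda_i^{q-\theta\kappa}a_i^{\theta\kappa}.
\]
The last term is at most $b_i^q$ if $a_i\ge\Lambda_i$, and at most
$\Lambda_i^q(a_i/\Lambda_i)^\beta$ otherwise. With
$\varphi_i(\la)=\min\{1,(a_i/\la)^\beta\}$ we thus have
\begin{equation}\label{eq-layer}
\xi_ia_i^\theta b_i^{1-\theta}\le2b_i^q
+q\int_0^{\Lambda_i}\varphi_i(\la)\la^{q-1}\,d\la.
\end{equation}

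Fix $\la>0$, and let $A_i=\{\Lambda_i>\la\}$ and
$y_i=\EE(\chi_{A_i}\varphi_i(\la))$. The events $A_i$ are adapted and increasing.
Where $a_i\le\la$, Jensen's inequality shows that the conditional expectation of
$\varphi_{i+1}(\la)$ at time $i$ is at most $2^{-\beta}\varphi_i(\la)$. Hence
$y_k\le\Pr(A_k)$ and
\[
y_{i+1}\le2^{-\beta}y_i+\Pr(A_{i+1}\setm A_i)+\Pr(a_i>\la).
\]
Summing over finitely many $i$ and passing to the limit, we obtain
\[
(1-2^{-\beta})\sum_iy_i\le\Pr\Bigl(\sup_i\Lambda_i>\la\Bigr)+\sum_i\Pr(a_i>\la).
\]
The integral of the right-hand side against $q\la^{q-1}\,d\la$ equals
$\EE\sup_i\xi_i^p+\sum_i\EE a_i^q$, which is at most $q^p+1$ by Doob's inequality.
Together with \eqref{eq-layer} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-drift}]
Write $M_i$ as a Borel function of $Z_0,\ldots,Z_i$ and let
$h_i=M_i(Z_0,\ldots,Z_{i-1},\cdot\,)$. Then $P_{3t_i}h_i(Z_{i-1})=M_{i-1}<\infty$
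$\PP$-a.e. Apply Lemma~\ref{lem-cov} with $\sigma=t_i$, $\delta=3t_i$,
$z=Z_{i-1}$ and $h=h_i$, and substitute $\tau=\la t_i$. This gives
\begin{equation}\label{eq-Di}
|D_i|\le C\int_0^3R_i(\la)\frac{d\la}{\sqrt\la}\quad\PP\text{-a.e.},
\end{equation}
where
\[
R_i(\la)=r_iP_{(3-\la)t_i}\bigl(P_{(1+\la)t_i}g_u\cdot(P_{\la t_i}h_i)^\theta
(P_{\la t_i}h_i^q)^{(1-\theta)/q}\bigr)(Z_{i-1}).
\]

For a.e.\ value of $(Z_0,\ldots,Z_j)$, both $e_j$ and $T_jg_u^p(Z_j)$ are finite
and $(M_i)_{i\ge j}$ is a martingale for the chain continued from there. Fix such a
value and $0<\la<3$. Enlarge the chain by inserting a point $Y_i$ between $Z_{i-1}$
and $Z_i$ for each $i>j$, using the kernel $P_{(3-\la)t_i}$ from $Z_{i-1}$ to $Y_i$
and $P_{\la t_i}$ from $Y_i$ to $Z_i$. Let $\mathcal G_i$ be generated by the
enlarged chain up to $Y_i$, and put
\begin{align*}
\xi_i&=P_{(1+\la)t_i}g_u(Y_i),\\
N_i&=P_{\la t_i}h_i(Y_i)=\EE(M_i\mid\mathcal G_i),\\
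b_i&=r_i(P_{\la t_i}h_i^q(Y_i))^{1/q}\ge r_iN_i.
\end{align*}
Then $N_i$ is a $\mathcal G_i$-martingale. So is $\xi_i$, since
$\la t_i+(3-\la)t_{i+1}+(1+\la)t_{i+1}=(1+\la)t_i$. Moreover,
$\EE\xi_i^p\le T_jg_u^p(Z_j)$ by Jensen's inequality, and
$\sum_{i>j}\EE b_i^q\le e_j$. Lemma~\ref{lem-mart} now shows that
\[
\sum_{i>j}\EE_jR_i(\la)=\sum_{i>j}\EE(\xi_i(r_iN_i)^\theta b_i^{1-\theta})
\le C(T_jg_u^p(Z_j))^{1/p}e_j^{1/q}.
\]
It remains to insert this into \eqref{eq-Di}.
\end{proof}

\begin{cor}\label{cor-conv}
In Proposition~\ref{prop-drift}, the sequence $u_j$ converges $\QQ$-a.e., and
\[
\int_\Omega u_j\,d\QQ\le C\|u\|\,\WW(\QQ)^{1/q}\quad\text{for all }j.
\]
\end{cor}

\begin{proof}
Proposition~\ref{prop-drift} with $j=0$ and H\"older's inequality give
$\sum_i\int|D_i|\,d\PP\le C\|u\|\WW(\QQ)^{1/q}$. The estimate follows, as
$\int u_j\,d\QQ=\int u_0M_0\,d\PP+\sum_{i=1}^j\int D_i\,d\PP$.

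Under $\QQ$, the conditional expectation of $u_i-u_{i-1}$ given $\FF_{i-1}$ is
$D_i/M_{i-1}$, and $\sum_i|D_i|/M_{i-1}\in L^1(\QQ)$ by the above. Thus
$u_j-\sum_{i=1}^jD_i/M_{i-1}$ is an $L^1$-bounded $\QQ$-martingale, and both it
and the sum converge $\QQ$-a.e.
\end{proof}

\section{Capacity and measures of finite energy}\label{sect-energy}

To prove Theorem~\ref{thm-Wolff} we need to turn sums $\sum_jT_j\varphi_j$ into
test functions. Adding the gradients of the terms would lose too much, so we
replace the sum by a comparable function. On $\R^n$ the resulting estimate reflects
the fact that the capacity does not depend on the fine index of a Triebel--Lizorkin
space, see Chapter~4 in Adams--Hedberg~\cite{AH}.

\begin{lem}\label{lem-sum}
Let $\varphi_0,\ldots,\varphi_n\in\BB$. Then
\[
\Cp\biggl(\biggl\{\sum_{j=0}^nT_j\varphi_j\ge1\biggr\}\biggr)
\le C_0\sum_{j=0}^nr_j^{-p}\int_X\varphi_j^p\,d\mu,
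\]
where $C_0$ depends only on $p$ and $L$.
\end{lem}

\begin{proof}
Let $a_j=T_j\varphi_j$ and $H=(\sum_jr_j^{-p}T_j\varphi_j^p)^{1/p}$. Then
$a_j\le r_jH$, and $\int_XH^p\,d\mu$ is the sum on the right-hand side. Define
\[
w_k=\max_{0\le j\le n}\min\{(a_j-2^kr_j)_+,2^kr_j\}
\quad\text{and}\quad w=\sum_{k\in\mathbf Z}w_k.
\]
For fixed $j$ the minima add up to $a_j$, so $w\le\sum_ja_j\le2H$.

For a lower bound, fix a point and let $J_k$ be the set of those $j$ for which
$2^{k+1}r_j\le a_j<2^{k+2}r_j$ there. Each $j$ with $a_j>0$ lies in one $J_k$. If
$J_k\ne\varnothing$, then
\[
\sum_{j\in J_k}a_j\le2^{k+3}\max_{j\in J_k}r_j\le8w_k.
\]
Hence $\sum_ja_j\le8w$.

Only the indices $j$ with $2^kr_j\le a_j\le2^{k+1}r_j$ contribute to $\Lip w_k$,
and there are none unless $2^k\le H$. By Lemma~\ref{lem-grad},
$\Lip a_j\le C(a_j/r_j)^\theta H^{1-\theta}$ a.e. The upper gradient
$\sum_k\Lip w_k$ of $w$ is therefore a.e.\ at most
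\[
CH^{1-\theta}\sum_{2^k\le H}2^{k\theta}\le CH.
\]
Testing the capacity with $\min\{1,8w\}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Wolff}]
Let $\nu$ be a probability measure with $\WW(\nu)<\infty$, let $G$ be open and let
$w\in\Np(X)$ satisfy $\chi_G\le w\le1$. Since
$\int T_jw(Z_j)\,d\PP_x=P_{2t_j}w(x)$, Corollary~\ref{cor-conv} shows that
\begin{equation}\label{eq-w}
\int_XP_{2t_j}w\,d\nu\le C\|w\|\WW(\nu)^{1/q}.
\end{equation}
By (H2), $P_{2t_j}w\to1$ in $G$. Fatou's lemma and the outer regularity of $\Cp$
thus give
\begin{equation}\label{eq-nu}
\nu(A)^p\le C\,\Cp(A)\WW(\nu)^{p-1}\quad\text{for all Borel sets }A.
\end{equation}
This contains the second inequality in the theorem.

For the first one, assume that $\Cp(F)>0$ and let $\alpha^p=2C_0/\Cp(F)$. Let
$S\subset C(F)$ be the convex set of all finite sums $\sum_jT_j\varphi_j|_F$ with
$\varphi_j\in\BB$ and $\sum_jr_j^{-p}\int_X\varphi_j^p\,d\mu\le1$. By
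Lemma~\ref{lem-sum}, $S$ does not meet the open convex set
$\{f\in C(F):f>\alpha\}$. A functional separating these sets is bounded from below
on the latter, and is hence positive. So there is a probability measure $\nu$ on
$F$ such that
\[
\sum_j\int_X\varphi_j\,T_j\nu\,d\mu=\int_F\sum_jT_j\varphi_j\,d\nu\le\alpha
\]
for all such $\varphi_j$. By duality $\WW(\nu)^{1/q}\le\alpha$, that is,
$\WW(\nu)^{1-p}\ge\Cp(F)/(2C_0)$.
\end{proof}

By capacitability and \eqref{eq-nu}, a Borel set is therefore polar if and only if
it is null for all probability measures $\nu$ with $\WW(\nu)<\infty$. This leads to
the following strong form of the Lebesgue point theorem.

\begin{thm}\label{thm-Leb}
Let $u\in\Np(X)$ and $0\le u\le1$. Then for q.e.\ $x$ we have $\PP_x$-a.s.
\[
\lim_{j\to\infty}T_ju(Z_j)=u(x)\quad\text{and}\quad
\sum_{j=0}^\infty(r_j^pT_jg_u^p(Z_j))^{1/(p-1)}<\infty.
\]
\end{thm}

\begin{proof}
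We can assume that $u$ is Borel, and then so is the exceptional set. It is thus
enough to prove both claims for $\nu$-a.e.\ $x$, where $\nu$ is a probability
measure with $\WW(\nu)<\infty$.

The limit exists $\PP_\nu$-a.s., by Corollary~\ref{cor-conv}. To identify it, let
$\eps>0$. By quasicontinuity and Tietze's theorem there are an open set $G$, a
continuous $f:X\to[0,1]$ with $f=u$ outside $G$, and $w\in\Np(X)$ with
$\chi_G\le w\le1$ and $\|w\|<\eps$. For $x\notin G$ we have
$|u-u(x)|\le|f-f(x)|+w$. Hence
\begin{multline*}
\int_X\int_\Omega|T_ju(Z_j)-u(x)|\,d\PP_x\,d\nu(x)\\
\le\int_XP_{2t_j}(|f-f(x)|)(x)\,d\nu(x)+\int_XP_{2t_j}w\,d\nu+\nu(G).
\end{multline*}
The first term tends to $0$ by (H2). The other two are at most
$C\eps\WW(\nu)^{1/q}$, by \eqref{eq-w} and \eqref{eq-nu}. This proves the first
claim.

For the second one, let $N_j=T_jg_u^p(Z_j)$, $f_j=(r_j^pN_j)^{1/(p-1)}$ and
$\alpha>0$. Put
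\[
\tilde f_j=\min\Bigl\{\alpha,\sum_{i\le j}f_i\Bigr\}
-\min\Bigl\{\alpha,\sum_{i<j}f_i\Bigr\}.
\]
Then $\tilde f_j$ is $\FF_j$-measurable, $0\le\tilde f_j\le f_j$ and
$\sum_j\tilde f_j\le\alpha$. By \eqref{eq-mart},
\[
\sum_{j=0}^n\int r_j^{-p}\tilde f_j^p\,d\PP\le\sum_{j=0}^n\int\tilde f_jN_j\,d\PP
=\int N_n\sum_{j=0}^n\tilde f_j\,d\PP\le\alpha\|u\|^p.
\]
H\"older's inequality now gives
\[
\alpha\,\PP_\nu\Bigl(\sum_jf_j=\infty\Bigr)
\le\sum_j\int\tilde f_j\,T_j\nu(Z_j)\,d\PP\le\alpha^{1/p}\|u\|\WW(\nu)^{1/q}.
\]
Divide by $\alpha$ and let $\alpha\to\infty$.
\end{proof}

\section{Thin sets and the fine topology}\label{sect-fine}

Recall that the \emph{essential infimum} of a family of nonnegative measurable
functions is the a.e.\ largest measurable function which is a.e.\ below each
member. It equals the pointwise infimum of some countable subfamily a.e.

\begin{deff}\label{def-thin}
For bounded $E$, call $u\in\Np(X)$ \emph{admissible} for $E$ if
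$\chi_E\le u\le1$. Let $c_j(E,\cdot\,)$ be a Borel version of the essential
infimum of the functions $T_j(u^p+r_j^pg_u^p)$, with $u$ admissible for $E$.

An arbitrary set $E$ is \emph{thin} at $x$ if there is a ball $B\ni x$ for which
the series in \eqref{eq-thin} converges $\PP_x$-a.s. The \emph{base} $b(E)$ is the
set of points at which $E$ is not thin. A set $U$ is \emph{finely open} if
$U\cap b(X\setm U)=\varnothing$.
\end{deff}

Thinness does not depend on the version of $c_j$, at any point. Clearly,
$c_j(E,\cdot\,)$ is a.e.\ monotone in $E$ and unaffected by polar modifications of
$E$. It is also a.e.\ subadditive, as is seen by taking maxima of admissible
functions. Consequently,
\begin{equation}\label{eq-b}
b(E_1\cup E_2)=b(E_1)\cup b(E_2),\quad b(E)\subset\overline E,
\quad\text{and}\quad b(E)=\varnothing\text{ if }E\text{ is polar}.
\end{equation}
So the finely open sets form a topology containing the open sets. In
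Definition~\ref{def-thin} it suffices to use balls from a fixed countable base
$\{B_i\}_{i=1}^\infty$. In particular, $b(E)$ is a Borel set.

Theorem~\ref{thm-main} will be deduced from the following description of $b(E)$.

\begin{thm}\label{thm-base}
\begin{enumerate}
\item[\rm(a)] If $F$ is quasiclosed, then $F$ and $b(F)$ differ by a polar set.
\item[\rm(b)] For every $E\subset X$, the set $b(E)$ is quasiclosed,
$E\setm b(E)$ is polar and $b(b(E))=b(E)$.
\end{enumerate}
\end{thm}

The main part of the proof is contained in the next result. The measure $\PP_\nu$
has to be restricted to a suitable set of paths, which is why
Proposition~\ref{prop-drift} was stated for general $\QQ$.

\begin{prop}\label{prop-div}
Let $\nu$ be a probability measure on a compact set $F$ with $\WW(\nu)<\infty$.
Then $\sum_jc_j(F,Z_j)^{1/(p-1)}=\infty$ $\PP_\nu$-a.s.
\end{prop}

\begin{proof}
Let first $\QQ$ be the restriction of $\PP_\nu$ to an arbitrary event. It has
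finite energy, since $M_j\le T_j\nu(Z_j)$. Let $u$ be admissible for $F$. By
Theorem~\ref{thm-Leb} and \eqref{eq-nu}, $u_i=T_iu(Z_i)\to1$ $\QQ$-a.e. Hence
\[
\int|M_j-\EE_j(u_iM_i)|\,d\PP=\int(1-u_i)\,d\QQ\to0,\quad\text{as }i\to\infty.
\]
As $\EE_j(u_iM_i)=u_jM_j+\sum_{l=j+1}^i\EE_jD_l$, Proposition~\ref{prop-drift}
yields
\[
M_j\le u_jM_j+C(T_jg_u^p(Z_j))^{1/p}e_j^{1/q}\quad\PP\text{-a.e.}
\]
Multiply by $r_j$, and use $r_jM_j\le e_j^{1/q}$ and $u_j^p\le T_ju^p(Z_j)$ in the
first term on the right. Taking the infimum over countably many $u$ and raising to
the power $q$, we get
\begin{equation}\label{eq-beta}
\beta_j:=\frac{(r_jM_j)^q}{e_j}\le C_1c_j(F,Z_j)^{1/(p-1)}\quad\PP\text{-a.e.},
\end{equation}
where $\beta_j=0$ if $e_j=0$. The constant $C_1$ does not depend on $\QQ$.

Suppose now that the series converges with positive probability. Then for some $k$
the event
\[
\sum_{j=k}^\infty c_j(F,Z_j)^{1/(p-1)}\le\frac1{2C_1}
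\]
has positive probability. Let $\QQ$ be the restriction of $\PP_\nu$ to it, and put
$S_j=\sum_{k\le i<j}\beta_i$ for $j\ge k$. The event $\{S_{j+1}>\frac12\}$ belongs
to $\FF_j$ and is $\QQ$-null by \eqref{eq-beta}. Thus all $M_i$ with $i\ge j$
vanish $\PP$-a.e.\ on it, and so does $e_j$. Since $\EE_je_{j+1}=(1-\beta_j)e_j$,
it follows that
\begin{align*}
\EE_j\bigl(e_{j+1}(1+2S_{j+1})\bigr)&=e_j(1-\beta_j)(1+2S_j+2\beta_j)\\
&=e_j\bigl(1+2S_j+\beta_j(1-2S_{j+1})\bigr)\ge e_j(1+2S_j).
\end{align*}
Therefore, for all $j\ge k$,
\[
0<\int e_k\,d\PP\le\int e_j(1+2S_j)\,d\PP\le2\int e_j\,d\PP.
\]
This is impossible, because the last integral is a tail of the convergent series
$\WW(\QQ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-base}]
(a) By \eqref{eq-b} we can assume that $F$ is Borel. Choose open sets $G_k$ with
$F\setm G_k$ closed, and $w_k\in\Np(X)$ with $\chi_{G_k}\le w_k\le1$ and
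$\|w_k\|\to0$. For q.e.\ $x\notin F$ there is a $k$ such that $w_k(x)<\frac14$ and
the conclusion of Theorem~\ref{thm-Leb} holds for $w_k$ at $x$. Take a ball
$B\ni x$ disjoint from $F\setm G_k$. Then $(2w_k-1)_+$ is admissible for
$F\cap B$. Moreover, $\PP_x$-a.s.\ we have $T_jw_k(Z_j)\le\frac14$ for all large
$j$. For those $j$, Corollary~\ref{cor-PI} gives
\[
c_j(F\cap B,Z_j)\le Cr_j^pT_jg_{w_k}^p(Z_j).
\]
So $F$ is thin at $x$, by the second claim in Theorem~\ref{thm-Leb}. Thus
$b(F)\setm F$ is polar.

Suppose next that $F\setm b(F)$ is nonpolar. Then there are a ball $B_i$ and a
nonpolar compact set $F'\subset F\cap B_i$ such that
$\sum_jc_j(F\cap B_i,Z_j)^{1/(p-1)}<\infty$ $\PP_x$-a.s.\ for all $x\in F'$. By
Theorem~\ref{thm-Wolff}, $F'$ carries a probability measure $\nu$ with
$\WW(\nu)<\infty$. Since $c_j(F',\cdot\,)\le c_j(F\cap B_i,\cdot\,)$ a.e., this
contradicts Proposition~\ref{prop-div}.

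(b) For each $i$ choose countably many functions $u_{i,k}$, admissible for
$E\cap B_i$, which realize the essential infima $c_j(E\cap B_i,\cdot\,)$ for all
$j$. The set
\[
F=\bigcap_{i,k}\bigl(\{u_{i,k}\ge1\}\cup(X\setm B_i)\bigr)
\]
is quasiclosed and contains $E$. Each $u_{i,k}$ is admissible for $F\cap B_i$, so
$c_j(F\cap B_i,\cdot\,)=c_j(E\cap B_i,\cdot\,)$ a.e.\ and $b(F)=b(E)$. By (a),
$b(E)$ differs from $F$ by a polar set. All three claims follow from this and
\eqref{eq-b}.
\end{proof}

By Theorem~\ref{thm-base}\,(b) and \eqref{eq-b}, the fine closure of $E$ is
$E\cup b(E)$ and its fine interior is $E\setm b(X\setm E)$. The remaining
arguments are of the type used in Fuglede~\cite{Fug}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(a) This is part of Theorem~\ref{thm-base}\,(b).

(b) As $b(E)$ is quasiclosed, there is an open $V$ with $\Cp(V)<\eps$ such that
$G=V\cup(X\setm b(E))$ is open. Then $E\cap G\subset V\cup(E\setm b(E))$, and (a)
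applies.

(c) Let $F_\alpha$ be the complements of the given sets, so that
$b(F_\alpha)\subset F_\alpha$. Take a finite measure $\tilde\mu$ with the same null
sets as $\mu$, and consider the bounded monotone set function
\[
\Psi(F)=\sum_{i,j}2^{-i-j}\int_X\min\{1,c_j(F\cap B_i,z)\}\,d\tilde\mu(z).
\]
Intersecting a minimizing sequence, we find $F$ which minimizes $\Psi$ among the
countable intersections of sets $F_\alpha$. For each $\alpha$ the integrands for
$F$ and $F\cap F_\alpha$ then agree a.e., whence
$b(F)=b(F\cap F_\alpha)\subset F_\alpha$. So $F\setm\bigcap_\alpha F_\alpha$ lies
in the polar set $F\setm b(F)$.

(d) A quasiopen set differs from its fine interior by a polar set, by
Theorem~\ref{thm-base}\,(a). Conversely, let $U$ be finely open. Then
$b(X\setm U)\subset X\setm U$, and the difference is polar by (a). As
$b(X\setm U)$ is quasiclosed, $U$ and its polar modifications are quasiopen.

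(e) Consider the countably many sets $\{u>a\}$ and $\{u<a\}$ with $a$ rational. If
$u$ is quasicontinuous, then they are quasiopen. Hence q.e.\ $x$ lies in the fine
interior of each of them that contains $x$, and $u$ is finely continuous at such
$x$. Conversely, if $u$ is finite and finely continuous q.e., then these sets
differ from their fine interiors by polar sets, and are quasiopen by (d). By
countable subadditivity there is an open $G\supset\{|u|=\infty\}$ of arbitrarily
small capacity whose union with each of them is open. Then $u|_{X\setm G}$ is
finite and continuous.
\end{proof}

\section{Comparison with the usual Wiener integral}\label{sect-compare}

For bounded $E$, let $\Np_0(E)$ consist of those $u\in\Np(X)$ which vanish q.e.\
outside $E$. Following \cite{BBvar}, we let for $A\subset E$,
\[
\cp(A,E)=\inf\biggl\{\int_Xg_u^p\,d\mu:u\in\Np_0(E),\ u\ge1\text{ q.e.\ on }A
\biggr\}.
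\]

\begin{thm}\label{thm-equiv}
Assume in addition that $X$ has more than one point, that $\mu$ is doubling and
supports a $(1,p)$-Poincar\'e inequality, and that for $0<t\le1$ the density
$h_t(z,\cdot\,)$ of $P_t(z,\cdot\,)$ satisfies
\begin{equation}\label{eq-Gauss}
\frac{e^{-Cd(z,y)^2/t}}{C\mu(B(z,\sqrt t))}\le h_t(z,y)
\le\frac{Ce^{-d(z,y)^2/(Ct)}}{\mu(B(z,\sqrt t))}.
\end{equation}
Then $E$ is thin at $x$ if and only if \eqref{eq-Wiener} holds.
\end{thm}

This covers $\R^n$, complete manifolds with nonnegative Ricci curvature and the
Heisenberg group.

\begin{proof}
In this proof, $B_j=B(x,r_j)$ and
$\gamma_j=r_j^p\cp(E\cap B_j,B_{j-1})/\mu(B_j)$. For small $r$, the denominator in
\eqref{eq-Wiener} is comparable to $r^{-p}\mu(B(x,r))$, and the numerator changes
by a bounded factor if the outer ball is dilated by at most $2$, see
Proposition~6.16 and Lemma~11.22 in \cite{BBbook}. So \eqref{eq-Wiener} is
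equivalent to $\sum_j\gamma_j^{1/(p-1)}<\infty$.

Assume first that \eqref{eq-thin} holds, and let $j$ be so large that
$B_j\subset B$. Multiplying functions admissible for $E\cap B$ by a Lipschitz
cut-off function, we see from \eqref{eq-Gauss} that $\gamma_j\le Cc_j(E\cap B,z)$
for a.e.\ $z\in B_j$. Also, $\PP_x(Z_j\in B_j)\ge2\eta$ for some $\eta>0$
independent of $j$. Choose $\alpha$ so that the sum in \eqref{eq-thin} is at most
$\alpha$ on an event of probability at least $1-\eta$. Integrating the sum over
this event gives $\eta\sum_j\gamma_j^{1/(p-1)}\le C\alpha$, where the sum is over
the large $j$.

Conversely, assume that $\sum_j\gamma_j^{1/(p-1)}<\infty$ and let
$\gamma_k'=\gamma_k+2^{-k}$. By the Poincar\'e inequality for $\Np_0$
(Theorem~5.51 in \cite{BBbook}) there are $k_0$ and, for $k\ge k_0$, functions
$u_k$ admissible for $E\cap B_k$ such that
\[
\int_X(u_k^p+r_k^pg_{u_k}^p)\,d\mu\le C\gamma_k'\mu(B_k).
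\]
The same estimate holds for $\eta_ku_k$, where $0\le\eta_k\le1$ is
$4/r_k$-Lipschitz, vanishes on $B_{k+2}$ and equals $1$ outside $B_{k+1}$. For
$j\ge k_0$, the maximum of $u_j$ and the functions $\eta_ku_k$, $k_0\le k<j$, is
admissible for $E\cap B_{k_0}$.

Choose $a$ so that $\mu(B(y,\la r))\le C\la^{a-1}\mu(B(y,r))$ for all $y$, $r$ and
$\la\ge1$, and put $\Delta_j(z)=1+d(z,x)/r_j$. By \eqref{eq-Gauss} and the triangle
inequality,
\[
h_{t_j}(z,y)\le\frac{C\Delta_j(z)^{2a}}{\mu(B_j)\Delta_j(y)^a}.
\]
Hence, for a.e.\ $z$,
\[
c_j(E\cap B_{k_0},z)\le C\Delta_j(z)^{2a}\sum_{k=k_0}^j2^{k-j}\gamma_k'.
\]
By \eqref{eq-Gauss}, each moment of $\Delta_j(Z_j)$ under $\PP_x$ is bounded in
$j$. Convolution with a geometric sequence preserves $\ell^{1/(p-1)}$. The series
in \eqref{eq-thin}, with $B=B_{k_0}$, thus has finite expectation.
\end{proof}

The following example shows that the two notions differ in infinite dimensions,
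and that Theorem~\ref{thm-main} is false there if thinness is defined by
\eqref{eq-Wiener}.

\begin{example}\label{ex-torus}
Let $X$ be the product of circles of lengths $1/k$, $k=1,2,\ldots$, with the
$\ell^2$-product metric and the Haar probability measure. It is compact, and it is
$\RCD(0,\infty)$ as a limit of flat tori, see \cite{AGS}. Let $E=\{x:x_1=0\}$.
Integration along the first circle shows that $\Cp(E)>0$, and that the denominator
in \eqref{eq-Wiener} is positive for small $r$. We claim that \eqref{eq-Wiener}
holds at every $x\in E$, for all $1<p<\infty$.

We may take $x=0$. Let $r$ be small, $B=B(0,r)$, $2B=B(0,2r)$ and
$n=\lfloor1/(12r)\rfloor$. Then $B(0,3r)$ is isometric to a ball in
$\R^n\times Y$, where $Y$ is the product of the remaining circles, so we can
compute the capacities there. For $\xi=(\xi_1,\xi')\in\R^n$ let
\[
\rho(\xi)=|\xi_1|+|\xi'|\quad\text{and}\quad\Phi(\xi)=\rho(\xi)\xi/|\xi|.
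\]
The map $\Phi$ is Lipschitz with an absolute constant and has Jacobian
$(\rho(\xi)/|\xi|)^n$. Moreover, $|\Phi(\xi)|\ge|\xi|$, with equality when
$\xi_1=0$.

Let $u=1$ on $B$ and $u=0$ outside $2B$, and let $g$ be an upper gradient of $u$.
For each rotation $R$ of $\R^n$, the function $u(R\Phi(\xi),y)$ competes in
$\cp(E\cap B,2B)$ and has the upper gradient $Cg(R\Phi(\xi),y)$. Changing variables
and averaging over $R$, we obtain
\[
\frac{\cp(E\cap B,2B)}{\cp(B,2B)}\le C\,\frac{|\{\rho<1\}|}{\omega_n}
=C\,\frac{2\omega_{n-1}}{n\omega_n}\le\frac C{\sqrt n}\le C\sqrt r,
\]
where $\omega_n$ is the volume of the unit ball in $\R^n$ and $C$ depends only on
$p$. This proves the claim.
\end{example}

\section{The variational capacity with respect to nonopen sets}\label{sect-appl}

Under doubling and a Poincar\'e inequality, Corollary~4.7 in
Bj\"orn--Bj\"orn~\cite{BBvar} relates $\cp(A,E)$ to the fine closure of $A$, for
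$A$ in the interior of $E$. In our setting we obtain the following result, for
arbitrary $A\subset E$.

\begin{cor}
Let $E\subset X$ be bounded and $A\subset E$. Let $U$ be the fine interior of $E$
and $A^*$ the fine closure of $A$.
\begin{enumerate}
\item[\rm(a)] We have $\Np_0(E)=\Np_0(U)$. This space contains a function with
$\|u\|>0$ if and only if $U\ne\varnothing$.
\item[\rm(b)] If $\Cp(A^*\setm U)>0$, then $\cp(A,E)=\infty$. Otherwise,
\[
\cp(A,E)=\cp(A^*\cap U,U).
\]
\end{enumerate}
\end{cor}

\begin{proof}
For $u\in\Np(X)$ the sets $\{u=0\}$ and $\{u\ge1\}$ are quasiclosed. If such a set
contains quasiall of a given set, then it contains quasiall of its fine closure, by
Theorem~\ref{thm-base}\,(a) and \eqref{eq-b}. Applied to $X\setm E$ and to $A$,
this gives $\Np_0(E)=\Np_0(U)$ and (b).

It remains to find a nonzero function when $U\ne\varnothing$. For a ball $B\ni x$
we have $c_j(B,\cdot\,)\ge T_j\chi_B$, and the $\PP_x$-mean of
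$T_j\chi_B(Z_j)\le1$ tends to $1$. Thus $b(X)=X$. As $b(X\setm U)\ne X$, it follows
from \eqref{eq-b} that $\Cp(U)>0$. Since $U$ is quasiopen, there are an open $G$
with $U\cup G$ open, and $w\in\Np(X)$ with $\chi_G\le w\le1$ and
$\|w\|^p<\Cp(U)$. Let $\eta$ be a Lipschitz function with bounded support which is
positive on $U$ and vanishes outside $U\cup G$. Then $(1-w)\eta\in\Np_0(U)$ is
positive on the nonpolar set $U\cap\{w<1\}$, and so has positive norm.
\end{proof}

In particular, the boundary condition $u-f\in\Np_0(E)$, with $f\in\Np(X)$, in
Dirichlet and obstacle problems on an arbitrary bounded set $E$ depends only on the
fine interior $U$. By Theorem~\ref{thm-main}\,(e), at q.e.\ $x\notin U$ such a $u$
is finely continuous and takes the value $f(x)$.

\begin{remark}\label{rmk-open}
By Theorem~\ref{thm-base}, $b(E)$ is the smallest quasiclosed set containing $E$,
up to polar sets. To this extent it is independent of the heat flow and of the
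times $t_j$. Outside the setting of Theorem~\ref{thm-equiv} we do not claim such
independence at every single point, nor pointwise agreement with probabilistic
thinness when $p=2$. We have also not proved a Cartan property, or that
\eqref{eq-thin} characterizes the irregular boundary points for $p$-harmonic
functions in infinite dimensions.

Definition~\ref{def-H} is an assumption of a different kind than those in
\cite{BBL2}, and we do not claim that it covers all the spaces considered there.
We do not know whether a topology with the properties in Theorem~\ref{thm-main}
can be constructed on every complete separable metric measure space.
\end{remark}

\end{document}
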